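\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\newtheorem{mainprop}[maintheorem]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{The maximum of the 3D Ising interface via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

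\begin{abstract}
Consider the low-temperature Ising model on a cylinder of side length $2n$ in $\Z^3$ with Dobrushin boundary conditions. Gheissari and Lubetzky proved that the maximum height of the interface is tight around its mean and has uniform Gumbel tails, and they located the mean up to one lattice unit. Their proof builds on Dobrushin's cluster expansion and on an intricate map on interfaces.

We give a short, self-contained proof that uses neither. It rests on an elementary inequality: at any temperature, the probability that the spins disagree across $m$ prescribed horizontal bonds is at most $(2e^{-\beta})^m$. The inequality is obtained by repeatedly reflecting the bonds towards the interface. The rest follows from FKG and the counting of planar contours.
\end{abstract}

\maketitle

\section{Introduction}
We study the Ising model on the unit cubes, or \emph{cells}, of $\Z^3$. At inverse temperature $\beta$, a configuration $\sigma$ of $\pm1$ spins has weight
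\[
\exp\Big[-\beta\sum_{u\sim v}\one\{\sigma_u\neq\sigma_v\}\Big]\,,
\]
where $u\sim v$ means that $u$ and $v$ share a face. Let $\mu_n^\mp$ be this model in the cylinder $[-n,n]^2\times\mathbb R$ under \emph{Dobrushin boundary conditions}: outside the cylinder, the spins are minus above the $xy$-plane and plus below it. These boundary conditions force an interface $\cI$ between the two phases (see Section~\ref{sec:prelim}), and we denote its maximum height by $M_n$.

Dobrushin~\cite{Dob} showed that for large $\beta$ the interface is rigid, with exponential tails for its height above a given point. Van Beijeren~\cite{vB} found a short proof of localization through a correlation inequality, though without such tails. The maximum was analyzed by Gheissari and Lubetzky, who proved a law of large numbers in~\cite{GL1} and tightness in~\cite{GL2}. Chen and Lubetzky~\cite{CL} extended their approach to Potts and random-cluster interfaces. All three works on the maximum use a cluster expansion, Dobrushin's decomposition into walls and ceilings, and maps that straighten a tall part of the interface.

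The purpose of this paper is to give a simple proof of the results of~\cite{GL2} on $M_n$. Call two cells \emph{$*$-adjacent} if they share a vertex. Let $A_h$ be the event that a $*$-connected path of plus cells in the upper half-space joins the cell centered at $(\frac12,\frac12,\frac12)$ to a cell centered at height $h-\frac12$. With $\mu_{\Z^3}^\mp=\lim_n\mu_n^\mp$, set $\alpha_0=0$ and
\[
\alpha_h=-\log\mu_{\Z^3}^\mp(A_h)\,,\qquad m_n^\star=\inf\{h\geq1:\ \alpha_h>2\log(2n)-2\beta\}\,.
\]

\begin{maintheorem}[{\cite[Theorem 1]{GL2}}]\label{thm:tight}
There are $\beta_0$ and $\epsilon_\beta=O(e^{-\beta})$ such that, for all $\beta>\beta_0$ and $n\geq1$,
\[
m_n^\star-1-\epsilon_\beta\leq\E[M_n]\leq m_n^\star+\epsilon_\beta\,,
\]
and the laws of $M_n-\E[M_n]$ under $\mu_n^\mp$ form a tight sequence.
\end{maintheorem}

The same argument gives the tails of the centered maximum and shows that it has no limit.

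\begin{maintheorem}[{\cite[Theorem 2]{GL2}}]\label{thm:tails}
Let $\beta>\beta_0$ and $\bar\alpha=4\beta+\log4$. There is $C_\beta>0$ such that, for every integer $r\geq0$ and all large enough $n$,
\begin{align*}
e^{-(\bar\alpha r+C_\beta)}&\leq\mu_n^\mp\big(M_n\geq\E[M_n]+r\big)\leq e^{-(\alpha_r-C_\beta)}\,,\\
e^{-e^{\bar\alpha r+C_\beta}}&\leq\mu_n^\mp\big(M_n\leq\E[M_n]-r\big)\leq e^{-e^{\alpha_r-C_\beta}}\,.
\end{align*}
Moreover, $\bar\alpha r/\alpha_r\to1$ as $\beta\to\infty$, uniformly in $r\geq1$.
\end{maintheorem}

(Real values of $r$ follow by rounding, with a larger $C_\beta$.)

\begin{mainprop}[{\cite[Proposition 3]{GL2}}]\label{prop:nolimit}
Let $\beta>\beta_0$. There is no deterministic sequence $(m_n)$ for which $M_n-m_n$ has a nondegenerate weak limit.
\end{mainprop}

\subsection{Proof strategy and outline}
A \emph{bond} is a pair of cells sharing a face. It is \emph{horizontal} if the two cells are at the same height, and \emph{broken} if their spins differ. The following bound replaces the theory of walls and ceilings.

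\begin{maintheorem}\label{thm:peierls}
For every $\beta>0$, every $n$ and every finite set $W$ of horizontal bonds,
\[
\mu_n^\mp(\text{all bonds of $W$ are broken})\leq(2e^{-\beta})^{|W|}\,.
\]
\end{maintheorem}

To prove it, we delete the bonds of $W$ from the Hamiltonian and restore them one at a time. Before restoring a bond, we use the reflection in its layer to move the other deleted bonds towards the interface. This can only increase the partition function, and it makes the folded system ferromagnetic. Restoring the bond then costs a factor of at most $2$.

Given Theorem~\ref{thm:peierls}, we view a plus cluster as a stack of planar contours. The main difficulty in~\cite{GL2} is to show that a cluster conditioned to be tall is usually one cell wide at its base, and we do this without modifying the configuration. A layer in which the cluster has two or more cells costs about $e^{-6\beta}$. Above the first layer in which it has a single cell, monotonicity in the boundary conditions bounds the rest of the climb by a fresh copy of $A_h$. Since a layer can always be climbed at a cost of about $e^{-4\beta}$, each wide layer loses a factor of about $e^{-2\beta}$. A second moment bound in small, nearly independent boxes then shows that $\mu_n^\mp(M_n<h)$ behaves like $\exp(-4n^2e^{-\alpha_h})$, up to a constant factor in the exponent.

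Several ingredients are borrowed. Folding the system about a layer is the idea of van Beijeren~\cite{vB}, in the spirit of Ginibre's duplicate variables~\cite{Gin}; see also~\cite{MM}, and~\cite{JL} for a recent use in dimensions $d\geq4$. Moving the deleted bonds is a two-point rearrangement, a standard tool in analysis (see, e.g.,~\cite{BH}). Lemma~\ref{lem:coupling} is van den Berg's disagreement argument~\cite{vdB}, and cutting a long connection where it is thinnest is familiar from Ornstein--Zernike theory~\cite{CIV}. From~\cite{GL1,GL2} we take the use of single-cell layers, the forcing bound, the exploration and raising of boundary conditions behind sub-multiplicativity, and the plan of combining a second moment with independent boxes. What we believe to be new is the iterated reflection proving Theorem~\ref{thm:peierls}, and its use in Proposition~\ref{prop:thick}. No result of~\cite{Dob,GL1,GL2} is assumed. The finer description of the pillar in~\cite[Theorem 4]{GL2}, which is the main tool there, is neither needed nor reproved.

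\subsection{Organization}
Section~\ref{sec:prelim} sets up notation and expresses $M_n$ through plus connections. Section~\ref{sec:peierls} proves Theorem~\ref{thm:peierls} and derives decorrelation from it. Section~\ref{sec:pillars} contains the estimates on tall clusters. Section~\ref{sec:max} proves Theorems~\ref{thm:tight}--\ref{thm:tails} and Proposition~\ref{prop:nolimit}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $C$ denotes an absolute constant that may change from line to line, and $C_\beta,c_\beta$ denote positive constants depending only on $\beta$. Except in Theorem~\ref{thm:peierls}, we assume that $\beta$ exceeds a large absolute constant $\beta_0$.

\subsection{The model}
We label the cell $(x+[0,1]^2)\times[j-1,j]$ by $(x,j)\in\Z^2\times\Z$, and call $\cL_j=\Z^2\times\{j\}$ the $j$-th \emph{layer}. Distances are in the $\ell^\infty$ norm. Let $g$ be the configuration that is minus in the layers $j\geq1$ and plus in the layers $j\leq0$. A cell $v$ is \emph{wrong} in $\sigma$ if $\sigma_v\neq g_v$, and \emph{right} otherwise.

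A \emph{cylinder} is a set $\Lambda=D\times\{1-H,\ldots,H\}$ with $D\subset\Z^2$ finite, not necessarily connected, and $1\leq H\leq\infty$. Let $\mu_\Lambda$ be the Ising measure on configurations equal to $g$ off $\Lambda$; for $H=\infty$ it is the weak limit of those with finite $H$. Thus $\mu_n^\mp=\mu_\Lambda$ for $\Lambda=D_n\times\Z$, where $D_n=\{-n,\ldots,n-1\}^2$.

We use three textbook properties of the Ising model (see~\cite{FV}). The first is the domain Markov property. The second is the FKG inequality: increasing events are positively correlated. The third is monotonicity: raising the boundary conditions, or the values of spins that are conditioned on, makes increasing events more likely.

For $x\in\Z^2$, the \emph{pillar} $\cP_x$ is the $*$-connected plus cluster of $(x,1)$ within the layers $j\geq1$; it is empty if that cell is minus. (Unlike in~\cite{GL2}, we do not erase bubbles first.) For $h\geq1$ define
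\[
A_h^x=\{\cP_x\cap\cL_h\neq\emptyset\}\,,\qquad G_h^x=A_h^x\cap\{|\cP_x\cap\cL_1|=1\}\,.
\]
We omit $x$ when $x=0$, and write $o=(0,1)$ for the cell centered at $(\frac12,\frac12,\frac12)$.

\subsection{The interface}
Let $F(\sigma)$ be the set of closed faces dual to broken bonds, and join two faces if they share a vertex. The interface $\cI$ is the component of $F(\sigma)$ containing the faces at height $0$ outside the cylinder, and $M_n\geq0$ is the largest height of a point of $\cI$. (In~\cite{GL2} the faces outside the cylinder are then discarded, which does not affect the maximum.)

\begin{lemma}\label{lem:interface}
For $h\geq1$, we have $M_n\geq h$ if and only if a $*$-path of plus cells joins $\cL_h$ to a cell of $\cL_0$ outside the cylinder. In particular, $\{M_n\geq h\}\subset\bigcup_{x\in D_n}A_h^x$.
\end{lemma}
\begin{proof}
If $M_n\geq h$, take a path of faces in $\cI$ from outside the cylinder to height $h$. Each face bounds one plus cell, and these cells form the required path. Its part after the last visit to $\cL_0$ realizes some $A_h^x$.

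Conversely, every edge of the lattice lies in an even number of faces of $F(\sigma)$, hence of $\cI$. So there is a configuration $\bar\sigma$, equal to $g$ off the cylinder, with $F(\bar\sigma)=\cI$. If $M_n<h$, then $\bar\sigma=-1$ on $\cL_h$. A path as in the statement would then contain consecutive cells $u,v$ with $\bar\sigma_u\neq\bar\sigma_v$. A common vertex $z$ of $u$ and $v$ lies on $\cI$, so all faces of $F(\sigma)$ containing $z$ belong to $\cI$. Hence $\sigma\bar\sigma$ is constant on the eight cells around $z$, contradicting $\sigma_u=\sigma_v$.
\end{proof}

\section{A Peierls bound for horizontal bonds}\label{sec:peierls}

\subsection{Reflecting the deleted bonds}
We prove Theorem~\ref{thm:peierls} for $\mu_\Lambda$, where $\Lambda$ is any cylinder.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:peierls}}}]
The event is local, so we may take $H<\infty$. Let $\cE$ be the set of bonds meeting $\Lambda$. No other horizontal bond can be broken, so assume $W\subset\cE$. Write $\sigma_e=\sigma_u\sigma_v$ for $e=\{u,v\}$, and let
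\[
Z(W)=\sum_\sigma\exp\Big[-\frac\beta2\sum_{e\in\cE\setminus W}(1-\sigma_e)\Big]
\]
be the partition function with the bonds of $W$ deleted. The probability in question is at most $e^{-\beta|W|}Z(W)/Z(\emptyset)$. By induction on $|W|$, it suffices to find, for $W\neq\emptyset$, a set $W'\subset\cE$ of horizontal bonds with
\begin{equation}\label{eq:step}
|W'|=|W|-1\qquad\text{and}\qquad Z(W)\leq2Z(W')\,.
\end{equation}

Pick $f\in W$, and let $j$ be its layer. Reflection in the $xy$-plane followed by a global spin flip preserves the model, so we may assume $j\geq1$. Let $R(x,i)=(x,2j-i)$ be the reflection in $\cL_j$, and let $\Lambda_0=D\times\{2j-H,\ldots,H\}$. This set is $R$-symmetric, and it is contained in $\Lambda$ because $j\geq1$. Obtain $W^*$ from $W$ by replacing $e$ with $Re$ whenever $e\in W$ lies above $\cL_j$ and $Re\notin W$. Then $f\in W^*\subset\cE$ and $|W^*|=|W|$. We will prove~\eqref{eq:step} for $W'=W^*\setminus\{f\}$.

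Each configuration factors uniquely as $\sigma=\xi\tau$, where
\begin{itemize}
\item $\xi$ equals $g$ off $\Lambda$ and equals $-1$ in all layers $i\geq j$;
\item $\tau$ is $R$-symmetric and equals $+1$ off $\Lambda_0$.
\end{itemize}
Fix $\xi$. A bond that misses $\Lambda_0$ has $\tau_e=1$. The bonds meeting $\Lambda_0$ either lie in $\cL_j$ or come in pairs $\{e,Re\}$, where we let $e$ denote the upper one. For $e$ in $\cL_j$ or upper, we have $\xi_e=1$ and $\tau_{Re}=\tau_e$. The weight of $\xi\tau$ in $Z(W)$ is therefore $c(\xi)\exp[\frac\beta2\sum_eJ_e(W)\tau_e]$, where
\[
J_e(W)=\begin{cases}\one\{e\notin W\}&\text{if $e$ lies in $\cL_j$}\,,\\ \one\{e\notin W\}+\xi_{Re}\,\one\{Re\notin W\}&\text{if $e$ is upper}\,,\end{cases}
\]
and the factor $c(\xi)>0$ is the same for $W$ and $W^*$. If $e$ was replaced by $Re$, then $J_e(W)=\xi_{Re}$ and $J_e(W^*)=1$. In every other case $J_e(W^*)=J_e(W)\geq0$. Thus
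\[
J_e(W^*)=|J_e(W)|\qquad\text{for all }e\,.
\]

Now expand the exponential in a power series and sum over $\tau$. Any product of the variables $\tau_e$ is a monomial in the free spins of $\tau$, so its sum over $\tau$ is nonnegative. This gives
\[
\sum_\tau e^{\frac\beta2\sum_eJ_e(W)\tau_e}\leq\sum_\tau e^{\frac\beta2\sum_eJ_e(W^*)\tau_e}\qquad\text{and}\qquad\sum_\tau\tau_f\,e^{\frac\beta2\sum_eJ_e(W^*)\tau_e}\geq0\,.
\]
Multiply by $c(\xi)$ and sum over $\xi$. The first inequality yields $Z(W)\leq Z(W^*)$. Since $\tau_f=\sigma_f$, the second shows that the configurations in which $f$ is unbroken contribute at least half of $Z(W^*)$. They have the same weights in $Z(W')$, and~\eqref{eq:step} follows.
\end{proof}

\subsection{Patches and trees of outlines}
\begin{definition}
A \emph{patch} is a $*$-connected component of the wrong cells of a single layer. For a finite $*$-connected subset $K$ of a layer, its \emph{outline} $\gamma$ is the set of horizontal bonds joining $K$ to the infinite nearest-neighbor component of its complement in that layer. We say that $\gamma$ \emph{encloses} the cells of the layer outside this component.
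\end{definition}

The outline of a patch consists of broken bonds, and distinct patches have disjoint outlines. Every row and every column meeting $K$ contributes two bonds to $\gamma$. Hence $|\gamma|\geq4$, with $|\gamma|\geq6$ if $|K|\geq2$, and the enclosed cells fit in a square of side $|\gamma|/2$. We also use two standard planar facts. At most $C^m$ outlines of length $m$ enclose a given cell, since an outline is connected in the dual lattice. A finite nearest-neighbor cluster of right cells in a layer is surrounded by a $*$-circuit of wrong cells, and so is enclosed by the outline of a patch.

\begin{definition}
A \emph{tree at $v$} is a finite rooted tree $T$ whose vertices are labeled by outlines, such that the root encloses $v$, each vertex has at most six children, and each child encloses a cell within distance $1$ of a cell enclosed by its parent. Its size $|T|$ is the total length of its outlines.
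\end{definition}

\begin{lemma}\label{lem:trees}
There is an absolute constant $C_0$ such that, with $q=C_0e^{-\beta}$, for all $v$ and $m$,
\[
\sum_{T\text{ at }v:\ |T|\geq m}(8e^{-\beta})^{|T|}\leq q^m\,.
\]
\end{lemma}
\begin{proof}
Let $s_d$ be the sum of $\delta^{|T|}$ over the trees at $v$ with at most $d$ generations, so that $s_0=0$. Choosing the root and then the subtrees of its children gives
\[
s_{d+1}\leq\sum_{k\geq4}(C\delta)^k(1+27k^2s_d)^6\,.
\]
For a small absolute constant $\delta$, induction yields $s_d\leq1$ for all $d$. Take $C_0=8/\delta$, and use $q\leq1$.
\end{proof}

We fix this $q$ from now on, and assume $q\leq1/e$. Call two patches \emph{adjacent} if they are within distance $1$ of each other. Distinct adjacent patches of $\sigma$ lie in consecutive layers.

\begin{corollary}\label{cor:apriori}
The following hold under $\mu_\Lambda$, for every cylinder $\Lambda$.
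\begin{enumerate}
\item[(a)] A given cell is enclosed by the outline of some patch, of length at least $m$, with probability at most $q^m$. In particular, it is wrong with probability at most $q^4\leq\frac12$.
\item[(b)] We have $\mu_\Lambda(A_h^x)\leq q^{4h}$, and $\mu_\Lambda(G_h^x\cap G_h^y)\leq q^{8h}$ for $x\neq y$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each bound is a union bound using Theorem~\ref{thm:peierls} and Lemma~\ref{lem:trees}. For (a), use trees with one vertex. On $A_h^x$, a chain of distinct adjacent patches of $\cP_x$ leads from $(x,1)$ to $\cL_h$, and its outlines form a tree of size at least $4h$. On $G_h^x\cap G_h^y$ the two pillars are disjoint, so there are two such trees with no bond in common.
\end{proof}

\subsection{Decorrelation}
For a finite set of cells $V$, let $\cW_V$ be the union of the $*$-clusters of wrong cells that meet $V$. It determines the spins on $V$, and the pillar $\cP_x$ whenever $(x,1)\in V$.

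\begin{lemma}\label{lem:coupling}
If $\Lambda,\Lambda'$ are cylinders and $V$ is at distance at least $\rho\geq1$ from $\Lambda\triangle\Lambda'$, then the laws of $\cW_V$ under $\mu_\Lambda$ and $\mu_{\Lambda'}$ are within total variation distance $|V|e^{-\rho}$.
\end{lemma}
\begin{proof}
Sample $\sigma\sim\mu_\Lambda$ and $\sigma'\sim\mu_{\Lambda'}$ independently. Let $\cZ$ be the union of the $*$-clusters meeting $V$ of the set of cells that are wrong in $\sigma$ or in $\sigma'$.

Suppose that the cluster of $v\in V$ reaches distance $\rho$ from $v$. Then so does a chain of distinct adjacent patches, each belonging to $\sigma$ or to $\sigma'$. Its outlines form a tree $T$ at $v$ with $|T|\geq\rho$. There are at most $2^{|T|}$ ways to assign these outlines to $\sigma$ and $\sigma'$, and each assignment has probability at most $(2e^{-\beta})^{|T|}$. By Lemma~\ref{lem:trees}, except with probability $|V|q^\rho\leq|V|e^{-\rho}$, every cell of $\cZ$ is at distance less than $\rho$ from $V$.

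On this event $\cZ$ is a finite subset of $\Lambda\cap\Lambda'$, and all of its outside neighbors are right in both configurations. Exchanging $\sigma$ and $\sigma'$ on $\cZ$ therefore preserves both $\cZ$ and the total energy. It is a measure-preserving involution of the event, and it exchanges $\cW_V(\sigma)$ with $\cW_V(\sigma')$.
\end{proof}

The proof also shows that $\cW_V$ is almost surely finite. By the lemma, its law converges in total variation along every sequence of cylinders exhausting $\Z^3$, to the same limit. Hence $\mu_\Lambda$ converges to a Gibbs measure $\mu=\mu_{\Z^3}^\mp$, which is invariant under horizontal translations and has finite wrong clusters. Theorem~\ref{thm:peierls} and Corollary~\ref{cor:apriori} hold for $\mu$, and so does Lemma~\ref{lem:coupling} with $\Lambda'=\Z^3$.

\section{Estimates on tall pillars}\label{sec:pillars}
In this section we work under $\mu$. Let $a_h=e^{-\alpha_h}$, so that $a_0=1$ and $a_h=\mu(A_h)$ for $h\geq1$. Recall that $\bar\alpha=4\beta+\log4$, and note that $q^4e^{\bar\alpha}$ is an absolute constant.

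\subsection{Two consequences of the Markov property and monotonicity}

\begin{lemma}\label{lem:force}
For all $h\geq0$, we have $a_{h+1}\geq e^{-\bar\alpha}a_h$.
\end{lemma}
\begin{proof}
Given all other spins, a cell with a plus neighbor is plus with probability at least $(1+e^{4\beta})^{-1}\geq\frac12e^{-4\beta}$. For $h=0$, apply this to $o$, whose lower neighbor is plus with probability at least $\frac12$. For $h\geq1$, reveal the layers $1,\ldots,h$. They determine whether $A_h$ holds and, if it does, a cell of $\cL_h$ joined to $o$. Apply the bound to the cell above it.
\end{proof}

Let $\mu^{(k)}$ be the image of $\mu$ under the upward shift by $k\geq0$. The shift raises the boundary conditions. Thus, for a finite set $S$, spin values $\xi\leq\xi'$ on $S$, and an increasing event $E$,
\begin{equation}\label{eq:mono}
\mu(E\mid\sigma_S=\xi)\leq\mu^{(k)}(E\mid\sigma_S=\xi')\,.
\end{equation}
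This inequality and FKG pass from cylinders to $\mu$ for local events, and then for increasing unions of local increasing events. We apply them only to such events.

\begin{lemma}\label{lem:shift}
Let $k\geq0$, let $W$ be a finite set of horizontal bonds in the layers $j\leq k$, and let $E$ be increasing. Then
\[
\mu\big(E\cap\{\text{all bonds of $W$ are broken}\}\big)\leq(8e^{-\beta})^{|W|}\mu^{(k)}(E)\,.
\]
\end{lemma}
\begin{proof}
Let $S$ be the set of endpoints of $W$, so that $|S|\leq2|W|$. Under $\mu^{(k)}$, each cell of $S$ is plus with probability at least $\frac12$, and by FKG they are all plus with probability at least $4^{-|W|}$. By~\eqref{eq:mono} with $\xi'\equiv+1$, we get $\mu(E\mid\sigma_S=\xi)\leq4^{|W|}\mu^{(k)}(E)$ for every $\xi$. Now use Theorem~\ref{thm:peierls}.
\end{proof}

\subsection{The cost of thick layers}
Call the layer $j$ \emph{thick} if $|\cP\cap\cL_j|\geq2$.

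\begin{proposition}\label{prop:thick}
For all $1\leq m\leq h$ and $I\subset\{1,\ldots,m\}$,
\[
\mu\big(A_h\cap\{\text{every layer in $I$ is thick}\}\big)\leq Cq^{4m+2|I|}\,a_{h-m}\,.
\]
\end{proposition}
\begin{proof}
On this event, let $k$ be the first layer strictly between $m$ and $h$ that is not thick, and let $k=h$ if there is none. All layers in $J=I\cup\{m+1,\ldots,k-1\}$ are thick. If $k=h$, set $\cP'=\cP$. If $k<h$, then $\cP\cap\cL_k$ is a single cell $y$, and we let $\cP'$ be the part of $\cP$ in the layers $1,\ldots,k$. It is $*$-connected, since an excursion above $\cL_k$ starts and ends at $y$. Moreover, one of the nine cells of $\cL_{k+1}$ that are $*$-adjacent to $y$ is joined to $\cL_h$ by a plus $*$-path above $\cL_k$.

\smallskip\noindent\emph{Extracting a tree.}
Consider the connected families of patches of $\cP'$ that cover $o$, meet $\cL_k$, and cover at least two cells in each layer of $J$. The family of all patches of $\cP'$ is one of them. Choose one with the fewest patches, and a spanning tree of its adjacency graph. We claim that all degrees in this tree are at most six.

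Let $K$ be a patch of the tree, in layer $i$. Removing $K$ splits the tree into branches. Each branch occupies an interval of layers containing $i-1$ or $i+1$. Keep $K$ and the following branches, whenever they exist: the one covering $o$, the two that reach highest, the two that reach lowest, and one that meets $\cL_i$. Suppose that a discarded branch meets $\cL_j$. If $j>i$, then so do the two highest branches. If $j<i$, then so do the two lowest. If $j=i$, then so do $K$ and a kept branch. In each case we retain two cells of $\cL_j$, so the kept family still meets all the requirements. By minimality nothing was discarded, which proves the claim.

The outlines of these patches thus form a tree $T$ at $o$, and they are disjoint and broken. Each of the layers $1,\ldots,k$ contributes at least $4$ to $|T|$, and each layer of $J$ contributes at least $6$. Hence $|T|\geq4k+2|J|$.

\smallskip\noindent\emph{Summing over trees.}
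If $k<h$, then $T$ lies in the layers $j\leq k$, and its unique outline in $\cL_k$ determines $y$. The connection from above $y$ to $\cL_h$ is an increasing event, of $\mu^{(k)}$-probability at most $9a_{h-k}$. By Lemmas~\ref{lem:shift} and~\ref{lem:trees}, this value of $k$ contributes at most $9q^{4k+2|J|}a_{h-k}$. The same bound holds for $k=h$, by Theorem~\ref{thm:peierls} and Lemma~\ref{lem:trees}.

Write $k=m+s$. Then $|J|=|I|+(s-1)_+$, and $a_{h-k}\leq e^{\bar\alpha s}a_{h-m}$ by Lemma~\ref{lem:force}. The total is at most
\[
9q^{4m+2|I|}\,a_{h-m}\sum_{s\geq0}(q^4e^{\bar\alpha})^s\,q^{2(s-1)_+}\,.
\]
The series is bounded by an absolute constant once $q^6e^{\bar\alpha}\leq\frac12$, which holds for large $\beta$.
\end{proof}

Take $m=1$, first with $I=\emptyset$ and then with $I=\{1\}$. Together with Lemma~\ref{lem:force}, this gives the two estimates on which Theorem~\ref{thm:tight} rests.

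\begin{corollary}\label{cor:ratio}
There is an absolute constant $C$ such that, with $p=Ce^{-4\beta}$, for all $h\geq1$,
\[
a_h\leq p\,a_{h-1}\qquad\text{and}\qquad\mu(A_h\setminus G_h)\leq Ce^{-2\beta}a_h\,.
\]
\end{corollary}

\subsection{Sub-multiplicativity}
The next bound is needed only for the rate $\alpha_r$ in Theorem~\ref{thm:tails}.

\begin{proposition}\label{prop:submult}
For all $\ell,h\geq0$, we have $a_{\ell+h}\leq C_\beta\,a_\ell\,a_h$.
\end{proposition}
\begin{proof}
We may assume $\ell,h\geq1$. By Corollary~\ref{cor:ratio}, $a_{\ell+h}\leq2\mu(G_{\ell+h})$. On $G_{\ell+h}$, let $i$ be the last layer in $\{1,\ldots,\ell\}$ that is not thick, and let $y$ be the cell of $\cP$ in it. Then two events occur.
\begin{itemize}
\item The plus $*$-cluster of $o$ within the layers $1,\ldots,i$ is a finite set $S$ with $S\cap\cL_1=\{o\}$ and $S\cap\cL_i=\{y\}$. Call this event $B_{i,S}$.
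\item The plus $*$-cluster of $y$ within the layers $j\geq i$ meets $\cL_{\ell+h}$, and has at least two cells in each of the layers $i+1,\ldots,\ell$. Call this event $E_y$.
\end{itemize}
The event $E_y$ is increasing. Apply Proposition~\ref{prop:thick}, shifted up by $i-1$, with $m=\ell-i+1$ and $I=\{2,\ldots,m\}$. It gives
\[
\mu(E_y)\leq\mu^{(i-1)}(E_y)\leq Cq^{6(\ell-i)}a_h\,.
\]

The event $B_{i,S}$ says that $S$ is plus and that its outside $*$-neighbors in the layers $1,\ldots,i$ are minus. The cells of $S\setminus\{o,y\}$ lie strictly between $\cL_1$ and $\cL_i$. So all their neighbors are fixed by $B_{i,S}$, and $E_y$ does not depend on their spins. By the Markov property, we may change them to minus in the conditioning without changing the probability of $E_y$. Only $o$ and $y$ are then conditioned to be plus, and monotonicity yields
\[
\mu(E_y\mid B_{i,S})\leq\mu(E_y\mid\sigma_o=\sigma_y=+1)\leq(1+e^{6\beta})^2\mu(E_y)\,.
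\]
For fixed $i$, the events $B_{i,S}$ are disjoint subsets of $A_i$. Summing, and using Lemma~\ref{lem:force},
\[
a_{\ell+h}\leq C_\beta\sum_{i=1}^\ell a_i\,q^{6(\ell-i)}a_h\leq C_\beta\,a_\ell\,a_h\sum_{s\geq0}(q^6e^{\bar\alpha})^s\leq2C_\beta\,a_\ell\,a_h\,.\qedhere
\]
\end{proof}

\section{Tightness and Gumbel tails of the maximum}\label{sec:max}

\subsection{The distribution function of the maximum}
Let $\lambda_h=4n^2a_h$.

\begin{proposition}\label{prop:cdf}
There is an absolute constant $n_0$ such that, for all $\beta>\beta_0$, $n\geq n_0$ and $h\geq1$,
\[
\exp\big(-4\lambda_h-2^{1-h}/n\big)\leq\mu_n^\mp(M_n<h)\leq\exp(-\lambda_h/2)+n^{-10}\,.
\]
\end{proposition}
\begin{proof}
Let $\rho=\lceil\log^2n\rceil$. For large $\beta$, Lemma~\ref{lem:force} and Corollary~\ref{cor:apriori} give
\begin{equation}\label{eq:crude}
q^{4h}\leq e^{-0.9\bar\alpha h}\leq a_h^{0.9}\qquad\text{and}\qquad a_h\leq q^{4h}\leq2^{-10h}\,.
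\end{equation}

\smallskip\noindent\emph{Lower bound.}
Let $\Sigma=\sum_{x\in D_n}\mu_n^\mp(A_h^x)$. Each term is at most $q^{4h}\leq\frac12$, so Lemma~\ref{lem:interface} and FKG give
\[
\mu_n^\mp(M_n<h)\geq\prod_{x\in D_n}\big(1-\mu_n^\mp(A_h^x)\big)\geq e^{-2\Sigma}\,.
\]
It suffices to show that $\Sigma\leq2\lambda_h+2^{-h}/n$. If $a_h<n^{-4}$, then by~\eqref{eq:crude},
\[
\Sigma\leq4n^2a_h^{0.9}\leq4n^{-1.2}a_h^{0.1}\leq2^{-h}/n\,.
\]
Suppose now that $a_h\geq n^{-4}$. If $x$ is at distance at least $\rho$ from $D_n^c$, its term is at most $a_h+e^{-\rho}$ by Lemma~\ref{lem:coupling}. There are at most $8n\rho$ other terms, each at most $a_h^{0.9}\leq n^{0.4}a_h$. Hence
\[
\Sigma\leq\big(1+n^4e^{-\rho}+2\rho n^{-0.6}\big)\lambda_h\leq2\lambda_h\,.
\]

\smallskip\noindent\emph{Upper bound.}
Let $L=\rho^2$. Choose $N\geq0.9\,(2n/L)^2$ squares $Q_1,\ldots,Q_N\subset D_n$ of side $L$, at distance at least $5\rho$ from each other and from $D_n^c$. Let $U^x$ be the increasing event that a nearest-neighbor path of plus cells in $\cL_0$ leads from $(x,0)$ to distance $\rho$, and set
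\[
F_i=\bigcup_{x\in Q_i}(A_h^x\cap U^x)\,.
\]
Suppose that $A_h^x\cap U^x$ occurs. If the plus cluster of $(x,0)$ in $\cL_0$ is infinite, then $M_n\geq h$ by Lemma~\ref{lem:interface}. Otherwise $(x,0)$ is enclosed by the outline of a patch, of length at least $\rho$. By Corollary~\ref{cor:apriori}(a),
\[
\mu_n^\mp(M_n<h)\leq\mu_n^\mp\Big(\bigcap_iF_i^c\Big)+4n^2e^{-\rho}\,.
\]

The event $F_i$ is determined by $\cW_{V_i}$, where $V_i$ consists of the cells of $\cL_0\cup\cL_1$ within horizontal distance $\rho$ of $Q_i$. Let $\Lambda'$ be the infinite cylinder over the union of the $2\rho$-neighborhoods of the squares. These neighborhoods do not touch, so the $F_i$ are independent under $\mu_{\Lambda'}$. Use Lemma~\ref{lem:coupling} to pass from $\mu_n^\mp$ to $\mu_{\Lambda'}$ on $\bigcup_iV_i$, and then from $\mu_{\Lambda'}$ to $\mu$ on each $V_i$. As $\sum_i|V_i|\leq8n^2$, we obtain
\begin{equation}\label{eq:blocks}
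\mu_n^\mp(M_n<h)\leq\big(1-\mu(F_1)\big)^N+20n^2e^{-\rho}\leq e^{-N\mu(F_1)}+\tfrac12n^{-10}\,.
\end{equation}

It remains to bound $\mu(F_1)$ from below. If $U^x$ fails, then $(x,0)$ is enclosed by the outline of a patch. So Corollary~\ref{cor:apriori}(a) and FKG give $\mu(A_h^x\cap U^x)\geq(1-q^4)a_h$. If $a_h>1/n$, a single $x$ already gives $N\mu(F_1)\geq n/L^2$, and~\eqref{eq:blocks} is at most $n^{-10}$. If $a_h\leq1/n$, then $q^{8h}\leq a_h^{1.8}\leq n^{-0.8}a_h$ by~\eqref{eq:crude}. Bonferroni's inequality and Corollaries~\ref{cor:apriori}(b) and~\ref{cor:ratio} yield
\begin{align*}
\mu(F_1)&\geq\sum_{x\in Q_1}\mu(G_h^x\cap U^x)-\sum_{x\neq y\in Q_1}\mu(G_h^x\cap G_h^y)\\
&\geq L^2a_h\big(1-q^4-Ce^{-2\beta}-L^2n^{-0.8}\big)\geq\tfrac23L^2a_h\,.
\end{align*}
Thus $N\mu(F_1)\geq\lambda_h/2$, and~\eqref{eq:blocks} completes the proof.
\end{proof}

\subsection{The mean and tightness}
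Note that $m_n^\star$ is the first $h\geq1$ with $\lambda_h<e^{2\beta}$.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:tight}}}]
We will show that for every $n\geq1$,
\begin{equation}\label{eq:twosided}
\E[(M_n-m_n^\star)_+]+\E[(m_n^\star-1-M_n)_+]\leq Ce^{-\beta}\,.
\end{equation}
This gives the bounds on $\E[M_n]$. It also gives $\sup_n\E|M_n-m_n^\star|<\infty$, and hence tightness.

If $n\leq e^\beta$, then $\lambda_1\leq4n^2q^4\leq Ce^{-2\beta}$, so $m_n^\star=1$. By Lemma~\ref{lem:interface} and Corollary~\ref{cor:apriori}(b), $\E[M_n]\leq4n^2\sum_{h\geq1}q^{4h}\leq Ce^{-2\beta}$. Since $M_n\geq0$, this proves~\eqref{eq:twosided}.

If $n>e^\beta$, then $n\geq n_0$ provided $\beta_0$ is large. By Corollary~\ref{cor:ratio},
\[
\lambda_{m_n^\star+\ell}\leq e^{2\beta}p^\ell\quad(\ell\geq0)\,,\qquad\lambda_{m_n^\star-1-\ell}\geq e^{2\beta}p^{-\ell}\quad(0\leq\ell\leq m_n^\star-2)\,,
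\]
and $m_n^\star\leq C\log n$. Proposition~\ref{prop:cdf} now gives
\begin{align*}
\E[(M_n-m_n^\star)_+]&=\sum_{h>m_n^\star}\mu_n^\mp(M_n\geq h)\leq4e^{2\beta}\sum_{\ell\geq1}p^\ell+\frac2n\,,\\
\E[(m_n^\star-1-M_n)_+]&=\sum_{h=1}^{m_n^\star-1}\mu_n^\mp(M_n<h)\leq\sum_{\ell\geq0}\exp\big(-\tfrac12e^{2\beta}p^{-\ell}\big)+\frac{m_n^\star}{n^{10}}\,.
\end{align*}
Since $p=Ce^{-4\beta}$, both are at most $Ce^{-\beta}$.
\end{proof}

\subsection{Gumbel tails}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:tails}}}]
Fix $r$ and let $n$ be large. The two events in the theorem are $\{M_n\geq h_+\}$ and $\{M_n<h_-\}$, where
\[
h_+=\lceil\E[M_n]\rceil+r\,,\qquad h_-=\lfloor\E[M_n]\rfloor+1-r\,.
\]
By Theorem~\ref{thm:tight}, both $h_+-r$ and $h_-+r$ are within $1$ of $m_n^\star$. By Lemma~\ref{lem:force} and the definition of $m_n^\star$, the values of $\lambda$ at these two heights lie in $[c_\beta,C_\beta]$. Lemma~\ref{lem:force} and Proposition~\ref{prop:submult} give $e^{-\bar\alpha r}\leq\lambda_{h+r}/\lambda_h\leq C_\beta e^{-\alpha_r}$ for all $h$. Therefore
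\[
c_\beta e^{-\bar\alpha r}\leq\lambda_{h_+}\leq C_\beta e^{-\alpha_r}\,,\qquad c_\beta e^{\alpha_r}\leq\lambda_{h_-}\leq C_\beta e^{\bar\alpha r}\,.
\]
These bounds do not depend on $n$. So for large $n$ the error terms in Proposition~\ref{prop:cdf} can be absorbed, giving
\[
e^{-5\lambda_h}\leq\mu_n^\mp(M_n<h)\leq e^{-\lambda_h/3}\qquad\text{for }h\in\{h_-,h_+\}\,.
\]
The case $h=h_-$ is the left tail. The case $h=h_+$ gives the right tail, since $\frac12\min(t,1)\leq1-e^{-t}\leq t$ for $t\geq0$. Finally, $(4\beta-C)r\leq\alpha_r\leq\bar\alpha r$ by Corollary~\ref{cor:ratio} and Lemma~\ref{lem:force}.
\end{proof}

\subsection{Non-convergence}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:nolimit}}}]
Suppose that $M_n-m_n$ has a nondegenerate limit. Choose a continuity point $t$ at which the limiting distribution function equals $e^{-c}$ with $0<c<\infty$, and let $h_n=\lceil m_n+t\rceil$. Then $\mu_n^\mp(M_n<h_n)\to e^{-c}$, so Proposition~\ref{prop:cdf} forces $4n^2a_{h_n}\in[c/5,3c]$ for all large $n$.

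For large $h$, let $n$ be the least integer with $4n^2a_h>3c$. Then $n\to\infty$ as $h\to\infty$, and $4n^2a_h\leq4c$. For $h'\leq h$ we have $4n^2a_{h'}>3c$, and for $h'>h$ we have $4n^2a_{h'}\leq4pc<c/5$. This leaves no possible value for $h_n$.
\end{proof}

\end{document}
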